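\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ou}{\overline{u}}
\newcommand{\oH}{\overline{H}}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\title[Time-fractional homogenization with one corrector]
{A short proof of the rate of convergence in homogenization of
time-fractional Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the error estimate of Mitake and Sato for periodic
homogenization of Hamilton--Jacobi equations with a Caputo time derivative.
The proof uses a single exact corrector, whose slope is fixed in advance, and
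treats the tail of the Caputo kernel as a discount term. It needs no regularity
estimate for the solutions and no approximate cell problem. It yields the rate
$\mathcal{O}(\ep^{1/3})$ for every continuous, coercive, periodic Hamiltonian
that is locally Lipschitz in the gradient variable, and uniform convergence
without the Lipschitz condition.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and $\alpha\in(0,1)$, and write $Q:=\R^N\times[0,T]$. For $\ep>0$,
consider the Cauchy problem
\begin{equation}\label{eq:ep}
\begin{cases}
\partial_t^\alpha u^\ep+H\left(\dfrac{x}{\ep},Du^\ep\right)=0
 &\text{in }\R^N\times(0,T],\\[1mm]
u^\ep(\cdot,0)=u_0 &\text{on }\R^N,
\end{cases}
\end{equation}
where
\[
\partial_t^\alpha f(t):=\frac{1}{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}f'(s)\,ds
\]
is the Caputo derivative. Our standing assumptions on $H\in C(\R^N\times\R^N)$
and $u_0$ are the following.
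\begin{enumerate}
\item[(A1)] $H(y,p)\to\infty$ as $|p|\to\infty$, uniformly in $y\in\R^N$.
\item[(A2)] $H(\cdot,p)$ is $\mathbb{Z}^N$-periodic for every $p\in\R^N$.
\item[(A3)] $u_0$ is bounded, and Lipschitz on $\R^N$ with a constant $L>0$.
\end{enumerate}

Viscosity solutions of such equations were studied by Giga and Namba \cite{GN},
Topp and Yangari \cite{TY} and Namba \cite{N}. As in \cite{MS}, we refer to this
theory for the existence of solutions and regard them as given. A solution is
always understood to be bounded and continuous on $Q$, but no bound or modulus of
continuity uniform in $\ep$ is assumed.

We use one result from homogenization theory, due to Lions, Papanicolaou and
Varadhan \cite{LPV} (see also \cite{E2} and \cite[Chapter 4]{T}). Under (A1) and
(A2), for each $p\in\R^N$ there is exactly one number $\oH(p)$ for which the
\textit{cell problem}
\begin{equation}\label{eq:cell}
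H(y,p+Dv)=\oH(p)\quad\text{in }\R^N
\end{equation}
admits a continuous $\mathbb{Z}^N$-periodic viscosity solution $v$, called a
\textit{corrector}. The effective problem associated with \eqref{eq:ep} is
\begin{equation}\label{eq:eff}
\begin{cases}
\partial_t^\alpha\ou+\oH(D\ou)=0 &\text{in }\R^N\times(0,T],\\
\ou(\cdot,0)=u_0 &\text{on }\R^N.
\end{cases}
\end{equation}

Mitake and Sato \cite[Theorems 1.1 and 1.2]{MS} proved that $u^\ep\to\ou$ locally
uniformly. When $H$ is in addition globally Lipschitz in $(y,p)$ and satisfies
$H(y,p)\ge C^{-1}|p|-C$, they showed that
\begin{equation}\label{eq:MS}
\|u^\ep-\ou\|_{L^\infty(Q)}\le C_\nu\,\ep^{\frac{1}{3(2-\nu)}}
\quad\text{for every }\nu\in(0,1).
\end{equation}
The purpose of this note is to derive both results from one elementary
inequality. They come out in a slightly stronger form.

\begin{Th}\label{thm:conv}
Suppose that (A1)--(A3) are satisfied, and that $u^\ep$ and $\ou$ are viscosity
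solutions of \eqref{eq:ep} and \eqref{eq:eff}. Then $u^\ep\to\ou$ uniformly on
$Q$ as $\ep\to0$.
\end{Th}

\begin{Th}\label{thm:rate}
In the setting of Theorem \ref{thm:conv}, suppose also that
\begin{enumerate}
\item[(A4)] for every $R>0$ there is $C_R>0$ such that
\[
|H(y,p)-H(y,q)|\le C_R|p-q|\quad\text{for }y\in\R^N,\ |p|,|q|\le R.
\]
\end{enumerate}
Then, with a constant $C$ depending only on $N,\alpha,T,H$ and $u_0$,
\[
\|u^\ep-\ou\|_{L^\infty(Q)}\le C\min\{\ep^{1/3},1\}\quad\text{for all }\ep>0.
\]
In particular, \eqref{eq:MS} holds with a constant independent of $\nu$.
\end{Th}

The proof of \eqref{eq:MS} in \cite{MS} follows Capuzzo-Dolcetta and Ishii
\cite{CDI} in letting the slope $p$ vary with the doubled variables. Correctors
need not depend regularly on $p$, so they are replaced by solutions of a
discounted cell problem, whose dependence on $p$ and on the discount has to be
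estimated. That proof also uses H\"older estimates in time and space, obtained
by Perron's method and by sup-convolution as in \cite{GN,LTY}, and a passage to
the limit inside the singular integrals.

We avoid all of these steps by means of three observations.
\begin{enumerate}
\item[(i)] \textit{One slope is enough.} We read off $p$ at an almost maximum
point before any corrector is added. Adding the corrector changes values by
$\mathcal{O}(\ep)$. With a quadratic localization of strength $1/\eta$, it
therefore moves the point by $\mathcal{O}(\sqrt{\ep\eta})$ and the slope by
$\mathcal{O}(\sqrt{\ep/\eta})$.
\item[(ii)] \textit{The slope can be bounded by construction.} The penalization
$L\sqrt{|x-y|^2+\eta^2}$ forces $|p|\le L$, whatever the regularity of the
solutions, and it costs only $L\eta$.
\item[(iii)] \textit{The memory acts as a discount.} At a maximum point with
doubled time variables, the difference of the two Caputo derivatives is the
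integral of a nonnegative function. We discard everything except its tail.
\end{enumerate}
Balancing $\eta$ against $\sqrt{\ep/\eta}$ gives the exponent $1/3$.

These devices have precedents. The argument is a quantitative form of Evans's
perturbed test function method \cite{E1,E2}. Selecting a slope first, and then
inserting the corresponding corrector with tripled variables, is the scheme used
by Armstrong and Cardaliaguet \cite[proof of Proposition 2.5]{AC} for
approximate correctors in random media. The penalization in (ii) is a standard
one. The idea behind (iii) comes from the comparison principle of Giga and Namba
\cite{GN}, where the non-integral part of the Caputo derivative supplies the
strict inequality; it is also used in \cite{MS}. Our contribution is the
combination, and the resulting short proof. The removal of $\nu$ is a minor
point, since it can also be achieved within the argument of \cite{MS} by using
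the Lipschitz continuity of $\ou$ noted in \cite[Remark 1]{MS}.

For comparison, $1/3$ is the exponent obtained in \cite{CDI} for general
coercive Hamiltonians in the local case. For $\alpha=1$ and convex $H$, Tran and
Yu \cite{TrY} proved the optimal rate $\mathcal{O}(\ep)$, after earlier work in
\cite{MTY,C1}. For nonconvex $H$, Cooperman \cite{C2} gave examples with an
error of order at least $\ep^{1/2}$. We make no claim that the exponent in
Theorem \ref{thm:rate} is optimal.

\medskip
\noindent
\textbf{Organization of the paper}.
Section 2 contains the definition of solutions and two standard facts, with
proofs. In Section 3 we prove the key inequality and deduce Theorem
\ref{thm:conv}. Theorem \ref{thm:rate} follows in Section 4.

\section{Preliminaries}

Write $a_+:=\max\{a,0\}$. Define a measure $\mu$ on $(0,\infty)$ and a constant
$\lambda$ by
\[
d\mu(\tau):=\frac{\alpha}{\Gamma(1-\alpha)}\frac{d\tau}{\tau^{1+\alpha}},
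\qquad
\lambda:=\mu([T,\infty))=\frac{1}{\Gamma(1-\alpha)T^\alpha}.
\]
For $f\in C(Q)$ and $t\in(0,T]$, we put
\begin{equation}\label{eq:I}
I[f](x,t):=\int_0^\infty\bigl\{f(x,t)-f(x,(t-\tau)_+)\bigr\}\,d\mu(\tau)
\end{equation}
whenever the integral converges absolutely. This is the case if $f$ is a
\textit{test function}, that is, if $f\in C^1(\R^N\times(0,T])\cap C(Q)$. For
smooth $f$, integration by parts gives $I[f]=\partial_t^\alpha f$. The parts of
\eqref{eq:I} over $[t,\infty)$ and $(0,t)$ are the quantities $J[f]$ and
$K_{(0,t)}[f]$ of \cite{MS}, so the following is the notion of solution used
there. We let $F(x,p)$ stand for either $H(x/\ep,p)$ or $\oH(p)$.

\begin{Def}\label{def:sol}
A bounded function $u\in C(Q)$ with $u(\cdot,0)=u_0$ is a \textit{viscosity
solution} of $\partial_t^\alpha u+F(x,Du)=0$ if
\[
I[\varphi](\hat x,\hat t)+F(\hat x,D\varphi(\hat x,\hat t))\le0
\quad(\text{resp., }\ge0)
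\]
for every test function $\varphi$ and every point
$(\hat x,\hat t)\in\R^N\times(0,T]$ at which $u-\varphi$ takes its maximum
(resp., minimum) over $Q$.
\end{Def}

It is known that $\varphi$ may be replaced by $u$ in the nonlocal term (see
\cite{GN} and \cite[Proposition 2.3]{MS}). Here is a direct proof.

\begin{Prop}\label{prop:test}
For $u$, $\varphi$ and $(\hat x,\hat t)$ as in Definition \ref{def:sol}, the
integral $I[u](\hat x,\hat t)$ converges absolutely, and
\[
I[u](\hat x,\hat t)+F(\hat x,D\varphi(\hat x,\hat t))\le0
\quad(\text{resp., }\ge0).
\]
\end{Prop}

\begin{proof}
We treat a maximum, the other case being symmetric. After adding a constant to
$\varphi$, the function $g:=\varphi-u$ is nonnegative and vanishes at
$(\hat x,\hat t)$. Take smooth functions $g_k$ with $0\le g_k\le g$ and
$g_k\to g$ pointwise on $Q$. (Extend $g$ continuously to $\R^{N+1}$, cut off
$(g-1/k)_+$ outside the ball of radius $k$, and mollify at a small enough
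scale.) Then $u-(\varphi-g_k)$ still has a maximum at $(\hat x,\hat t)$, and both
$g_k$ and its spatial gradient vanish there. Testing with $\varphi-g_k$ gives
\[
I[\varphi](\hat x,\hat t)+\int_0^\infty g_k(\hat x,(\hat t-\tau)_+)\,d\mu(\tau)
+F(\hat x,D\varphi(\hat x,\hat t))\le0.
\]
By Fatou's lemma, the same holds with $g$ in place of $g_k$. In particular the
integral of $g$ is finite, and the first two terms then add up to
$I[u](\hat x,\hat t)$.
\end{proof}

We also need two classical properties of the cell problem.

\begin{Prop}\label{prop:cell}
There is $K>0$, depending only on $N$, $H$ and $L$, such that the following hold
whenever $|p|\le L$.
\begin{enumerate}
\item[(a)] Problem \eqref{eq:cell} has a $K$-Lipschitz solution $v$ with
$0\le v\le K$.
\item[(b)] $|\oH(q)-\oH(p)|\le\omega(|q-p|)$ for all $q\in\R^N$, where
\[
\omega(r):=\sup\bigl\{|H(y,a)-H(y,b)|\ \big|\ y\in\R^N,\ |a|\le L+K,\ |a-b|\le r\bigr\}.
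\]
\end{enumerate}
\end{Prop}

Since $H$ is continuous and periodic in $y$, the function $\omega$ is finite and
nondecreasing, and $\omega(r)\to0$ as $r\to0$.

\begin{proof}
(a) Let $v$ be a corrector with $\min v=0$. Testing with a constant at a minimum
point shows that
$\oH(p)\le h:=\max\{H(y,a)\mid y\in\R^N,\ |a|\le L\}$. By (A1), there is $K_0>0$
such that $H(y,a+\xi)>h$ whenever $|a|\le L$ and $|\xi|=K_0$. As $v$ is a
subsolution, for each $z\in\R^N$ the maximum of $v-K_0|\cdot-z|$ can only be
attained at $z$. Hence $v$ is $K_0$-Lipschitz, and by periodicity we may take
$K:=\sqrt N K_0$.

(b) Let $w$ be a corrector for $q$, and let $\gamma>0$. By periodicity,
$v(y)-w(z)-|y-z|^2/(2\gamma)$ has a maximum point $(y,z)$. The vector
$\xi:=(y-z)/\gamma$ satisfies $|\xi|\le K$ by (a), and the two viscosity
inequalities give
\[
\oH(q)-\oH(p)\le H(z,q+\xi)-H(y,p+\xi)\le\omega(|q-p|)+o(1)
\quad\text{as }\gamma\to0.
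\]
Minimizing $v(y)-w(z)+|y-z|^2/(2\gamma)$ gives the same bound for
$\oH(p)-\oH(q)$.
\end{proof}

\section{Perturbed test function method with a fixed slope}

Both theorems rest on the next lemma.

\begin{Lem}\label{lem:key}
In the setting of Theorem \ref{thm:conv}, let $C_0:=(2L+1)\sqrt{2(K+2)}$. For all
$\ep,\eta>0$,
\begin{equation}\label{eq:key}
\|u^\ep-\ou\|_{L^\infty(Q)}\le L\eta+(K+1)\ep
+\frac{2}{\lambda}\,\omega\left(C_0\sqrt{\frac{\ep}{\eta}}\right).
\end{equation}
\end{Lem}

\begin{proof}
We first bound $u^\ep-\ou$ from above. Let $r:=C_0\sqrt{\ep/\eta}$ and
$\psi(x):=L\sqrt{|x|^2+\eta^2}$. Note that $|D\psi|\le L$ and that $D\psi$ is
$(L/\eta)$-Lipschitz. Put
\[
W(x,y,t,s):=u^\ep(x,t)-\ou(y,s)-\psi(x-y).
\]
This function is bounded above, and (A3) gives
\begin{equation}\label{eq:init}
W(x,y,0,0)\le0\quad\text{for all }x,y\in\R^N.
\end{equation}
Set
\[
M:=\sup_{x,y\in\R^N,\ t\in[0,T]}W(x,y,t,t),\qquad m:=M-(K+1)\ep.
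\]
Taking $x=y$, we see that $u^\ep-\ou\le L\eta+(K+1)\ep+m$ on $Q$. It therefore
suffices to prove
\begin{equation}\label{eq:goal}
\lambda m\le2\omega(r),
\end{equation}
and we may assume that $m>0$.

\medskip
STEP 1. \textit{Choice of the slope.}
Pick $(x_0,y_0,t_0)$ with $W(x_0,y_0,t_0,t_0)\ge M-\ep$, and set
$p:=D\psi(x_0-y_0)$. Since $|p|\le L$, Proposition \ref{prop:cell} (a) provides
a corrector $v$ for this $p$. For $\gamma>0$, the function
\begin{align*}
\Phi(x,y,z,t,s):={}&W(x,y,t,s)-\ep v\left(\frac z\ep\right)\\
&-\frac{|x-x_0|^2+|y-y_0|^2}{2\eta}-\frac{|x-z|^2+|t-s|^2}{2\gamma}
\end{align*}
has a maximum point $(\hat x,\hat y,\hat z,\hat t,\hat s)$ in
$\R^{3N}\times[0,T]^2$, which depends on $\gamma$. As $v\le K$, the maximum is at
least $\Phi(x_0,y_0,x_0,t_0,t_0)\ge m$. As $v\ge0$, it follows that
\begin{equation}\label{eq:max}
m+\frac{|\hat x-x_0|^2+|\hat y-y_0|^2}{2\eta}
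+\frac{|\hat x-\hat z|^2+|\hat t-\hat s|^2}{2\gamma}
\le W(\hat x,\hat y,\hat t,\hat s).
\end{equation}
The right-hand side is bounded above independently of $\gamma$. Hence, along a
sequence $\gamma\to0$, the maximum points converge to a point of the form
$(x_*,y_*,x_*,t_*,t_*)$, and
\[
0<m\le W(x_*,y_*,t_*,t_*)\le M.
\]
By \eqref{eq:init}, $t_*>0$. For small $\gamma$ in this sequence we thus have
$\hat t,\hat s>0$ and $W(\hat x,\hat y,\hat t,\hat s)\le M+\ep$, so that
\eqref{eq:max} yields
\begin{equation}\label{eq:near}
|\hat x-x_0|,\ |\hat y-y_0|\le\sqrt{2(K+2)\ep\eta}.
\end{equation}

\medskip
STEP 2. \textit{The viscosity inequalities.}
Put
\[
p_1:=D\psi(\hat x-\hat y)+\frac{\hat x-x_0}{\eta},\quad
p_2:=D\psi(\hat x-\hat y)-\frac{\hat y-y_0}{\eta},\quad
\xi:=\frac{\hat x-\hat z}{\gamma}.
\]
By \eqref{eq:near} and the Lipschitz bound for $D\psi$, we have $|p_1-p|\le r$
and $|p_2-p|\le r$. We now vary $(x,t)$, $(y,s)$ and $z$ in $\Phi$, in turn.
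Proposition \ref{prop:test} and the cell problem give
\begin{align*}
I[u^\ep](\hat x,\hat t)+H(\hat x/\ep,p_1+\xi)&\le0,\\
I[\ou](\hat y,\hat s)+\oH(p_2)&\ge0,\\
H(\hat z/\ep,p+\xi)&\ge\oH(p).
\end{align*}
Here $|\xi|\le K$, because $\xi$ belongs to the subdifferential of the
$K$-Lipschitz function $v$ at $\hat z/\ep$. Using Proposition \ref{prop:cell}
(b), the definition of $\omega$, and the fact that $\hat x-\hat z\to0$, we find
\begin{equation}\label{eq:upper}
\begin{aligned}
&I[u^\ep](\hat x,\hat t)-I[\ou](\hat y,\hat s)\\
&\qquad\le\oH(p_2)-\oH(p)+H(\hat z/\ep,p+\xi)-H(\hat x/\ep,p_1+\xi)\\
&\qquad\le2\omega(r)+o(1)\quad\text{as }\gamma\to0.
\end{aligned}
\end{equation}

\medskip
STEP 3. \textit{The memory term.}
For $\tau\ge0$, let
\[
f(\tau):=W\bigl(\hat x,\hat y,(\hat t-\tau)_+,(\hat s-\tau)_+\bigr).
\]
Since $|(\hat t-\tau)_+-(\hat s-\tau)_+|\le|\hat t-\hat s|$, the maximality of
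$\Phi$ gives $f(\tau)\le f(0)$ for all $\tau$. Moreover, $f(0)\ge m$ by
\eqref{eq:max}, while $f(\tau)\le0$ for $\tau\ge T$ by \eqref{eq:init}.
Consequently,
\[
I[u^\ep](\hat x,\hat t)-I[\ou](\hat y,\hat s)
=\int_0^\infty\{f(0)-f(\tau)\}\,d\mu(\tau)\ge m\,\mu([T,\infty))=\lambda m.
\]
Together with \eqref{eq:upper}, this proves \eqref{eq:goal}.

\medskip
To bound $\ou-u^\ep$, observe that $-u^\ep$ and $-\ou$ are solutions for the
Hamiltonians $-H(y,-p)$ and $-\oH(-p)$, with initial datum $-u_0$. Coercivity was
used above only through the conclusions of Proposition \ref{prop:cell}. These
hold for the new pair with the same $K$ and $\omega$: if $v$ is a corrector for
$H$ at $-p$, then $K-v$ is a corrector for the new Hamiltonian at $p$. The same
argument therefore applies.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:conv}}]
The choice $\eta=\ep^{1/3}$ in \eqref{eq:key} gives
\begin{equation}\label{eq:mod}
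\|u^\ep-\ou\|_{L^\infty(Q)}\le L\ep^{1/3}+(K+1)\ep
+2\Gamma(1-\alpha)T^\alpha\,\omega(C_0\ep^{1/3}),
\end{equation}
and the right-hand side tends to $0$ with $\ep$.
\end{proof}

Since $\ou$ was an arbitrary solution of \eqref{eq:eff}, this also shows that it
is the only one.

\section{Rate of convergence}

\begin{proof}[Proof of Theorem {\rm\ref{thm:rate}}]
By (A4) with $R:=L+K+C_0$, we have $\omega(r)\le C_Rr$ for $0\le r\le C_0$. For
$\ep\le1$, \eqref{eq:mod} thus becomes
\[
\|u^\ep-\ou\|_{L^\infty(Q)}
\le\bigl(L+K+1+2\Gamma(1-\alpha)T^\alpha C_RC_0\bigr)\ep^{1/3}.
\]

For $\ep>1$, it is enough to check that $u=u^\ep$ and $u=\ou$, with the
corresponding $F$, satisfy
\[
\|u\|_{L^\infty(Q)}\le\|u_0\|_\infty+\frac{B}{\lambda},
\qquad B:=\sup_{x\in\R^N,\ |p|\le1}|F(x,p)|,
\]
since $B$ is finite and independent of $\ep$. For $\delta\in(0,1)$, let
$(\hat x,\hat t)$ maximize $u(x,t)-\delta\sqrt{1+|x|^2}$ over $Q$. If $\hat t>0$,
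the integrand of $I[u](\hat x,\hat t)$ is nonnegative, and Proposition
\ref{prop:test} gives
\[
\lambda\{u(\hat x,\hat t)-u_0(\hat x)\}\le I[u](\hat x,\hat t)\le B.
\]
Hence $u(\hat x,\hat t)\le\|u_0\|_\infty+B/\lambda$, which is also true if
$\hat t=0$. Letting $\delta\to0$ gives the upper bound for $u$, and the lower
bound is symmetric.
\end{proof}

\begin{Rem}
If $H$ is globally Lipschitz in $p$, as in \cite{MS}, then $\omega(r)\le Cr$ for
all $r\ge0$. Taking $\eta=\ep^{1/3}T^{2\alpha/3}$ in \eqref{eq:key}, we obtain
\[
\|u^\ep-\ou\|_{L^\infty(Q)}\le C\bigl(\ep+T^{2\alpha/3}\ep^{1/3}\bigr)
\]
with $C$ independent of both $\ep$ and $T$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AC}
S. Armstrong, P. Cardaliaguet,
\emph{Stochastic homogenization of quasilinear Hamilton--Jacobi equations and
geometric motions}, J. Eur. Math. Soc. 20 (2018), 797--864; arXiv:1504.02045.

\bibitem{CDI}
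I. Capuzzo-Dolcetta, H. Ishii,
\emph{On the rate of convergence in homogenization of Hamilton--Jacobi
equations}, Indiana Univ. Math. J. 50 (2001), 1113--1129.

\bibitem{C1}
W. Cooperman,
\emph{A near-optimal rate of periodic homogenization for convex
Hamilton--Jacobi equations}, arXiv:2110.09430.

\bibitem{C2}
W. Cooperman,
\emph{Slow periodic homogenization for Hamilton--Jacobi equations},
arXiv:2302.01879.

\bibitem{E1}
L. C. Evans,
\emph{The perturbed test function method for viscosity solutions of nonlinear
PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

\bibitem{E2}
L. C. Evans,
\emph{Periodic homogenisation of certain fully nonlinear partial differential
equations}, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992), 245--265.

\bibitem{GN}
Y. Giga, T. Namba,
\emph{Well-posedness of Hamilton--Jacobi equations with Caputo's time fractional
derivative}, Comm. Partial Differential Equations 42 (2017), 1088--1120;
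arXiv:1612.05408.

\bibitem{LTY}
O. Ley, E. Topp, M. Yangari,
\emph{Some results for the large time behavior of Hamilton--Jacobi equations
with Caputo time derivative}, arXiv:1906.06625.

\bibitem{LPV}
P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan,
\emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript, 1987.

\bibitem{MS}
H. Mitake, S. Sato,
\emph{On the rate of convergence in homogenization of time-fractional
Hamilton--Jacobi equations}, arXiv:2303.02923.

\bibitem{MTY}
H. Mitake, H. V. Tran, Y. Yu,
\emph{Rate of convergence in periodic homogenization of Hamilton--Jacobi
equations: the convex setting}, Arch. Ration. Mech. Anal. 233 (2019), 901--934.

\bibitem{N}
T. Namba,
\emph{On existence and uniqueness of viscosity solutions for second order fully
nonlinear PDEs with Caputo time fractional derivatives}, arXiv:1709.02949.

\bibitem{TY}
E. Topp, M. Yangari,
\emph{Existence and uniqueness for parabolic problems with Caputo time
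derivative}, J. Differential Equations 262 (2017), 6018--6046.

\bibitem{T}
H. V. Tran,
\emph{Hamilton--Jacobi Equations: Theory and Applications}, Graduate Studies in
Mathematics 213, American Mathematical Society, 2021.

\bibitem{TrY}
H. V. Tran, Y. Yu,
\emph{Optimal convergence rate for periodic homogenization of convex
Hamilton--Jacobi equations}, arXiv:2112.06896.

\end{thebibliography}

\end{document}
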